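\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{{\cal F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Random Weights and Testing Cycle-Freeness of Functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em $k$-cycle} of functions $f_1,\ldots,f_k:\Fset_p^n \rightarrow \{0,1\}$ is a solution of $x_1+\cdots+x_k=0$ with $f_j(x_j)=1$ for all $j$. Haviv and Xie (2014) proved a lower bound, for every $k \geq 3$ and every prime $p$, on the number of queries that the canonical tester needs in order to find a $k$-cycle in functions that are far from having none. The difficult part of their proof extends a construction of Coppersmith and Winograd to partitions with $k$ parts. It requires sorting the pairs of partitions by the linear dependencies among their parts, and counting the pairs of each kind.

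We give a short and self-contained proof of the same bound. Our construction is a single application of the pigeonhole principle. Its analysis rests on one identity: two partitions receive the same random weights with exactly the probability that a random merging of the names of their parts makes them identical. This turns the count of collisions into a product over the coordinates, so no pairs are classified and no ranks are computed. We also include a brief proof of the reduction of Haviv and Xie from sunflower-free collections.
\end{abstract}

\section{Introduction}

In {\em property testing}~\cite{RS96,GGR98}, a randomized algorithm reads a few values of a function and has to tell whether the function has a given property or is $\eps$-far from having it. Many properties are defined by a forbidden pattern, and for these the obvious algorithm searches for the pattern by random sampling. To show that this algorithm is slow, one needs inputs in which the pattern is rare and yet expensive to remove. Such inputs usually come from additive combinatorics. For example, Alon's lower bounds for testing subgraph-freeness~\cite{Alon02} are built from Behrend's progression-free sets~\cite{Behrend46}. This paper simplifies a construction of this kind, in which the pattern is a solution of a linear equation.

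\subsection{Testing $k$-Cycle-Freeness}

Fix an integer $k \geq 3$ and a prime $p$. A tuple $(x_1,\ldots,x_k)$ of vectors with zero sum is a {\em $k$-cycle} of $f_1,\ldots,f_k:\Fset_p^n \rightarrow \{0,1\}$ if $f_j(x_j)=1$ for all $j \in [k]$. For $k=3$ it is called a {\em triangle}. The functions are {\em $\eps$-far} from $k$-cycle-freeness if at least $\eps p^n$ of their values, in total, must be changed to destroy all the $k$-cycles. In each round, the {\em canonical tester} queries a uniformly random tuple with zero sum, and it rejects if the tuple is a $k$-cycle. Its {\em query complexity for distance $\eps$} is the number of queries it needs in order to reject every $\eps$-far input, in every dimension $n$, with probability at least $2/3$.

Green~\cite{Green05} proved that this number is finite. For triangles over $\Fset_2$, Bhattacharyya and Xie~\cite{BX10} bounded it from below by $1/\eps^{4.847}$, and Fu and Kleinberg~\cite{FK14} raised the exponent to $13.239$. Haviv and Xie~\cite{HX14} extended the latter bound to all $k$ and $p$. Polynomial upper bounds came later: Fox and Lov\'asz~\cite{FL17} obtained the optimal exponent for triangles, and Fox, Lov\'asz, and Sauermann~\cite{FLS18} treated general $k$.

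\subsection{Sunflowers and Puzzles}\label{sec:earlier}

The lower bounds in~\cite{HX14} come from two sources. The first is conditional and concerns sunflowers. Three distinct vectors in $\Z_D^n$ are a {\em $3$-sunflower} if there is no coordinate in which they show exactly two symbols. The {\em Weak Sunflower Conjecture over $\Z_D$} of Alon, Shpilka, and Umans~\cite{ASU13} says that for some $\eta>0$ and all large $n$, any $D^{(1-\eta)n}$ vectors of $\Z_D^n$ include a $3$-sunflower.

\begin{theorem}[{\cite[Theorems~1.5 and~1.6]{HX14}}]\label{thm:sunflower}
Let $p$ be a prime. A failure of the Weak Sunflower Conjecture over $\Z_{p^2}$ implies that the canonical tester for triangles over $\Fset_p$ has query complexity super-polynomial in $1/\eps$.
\end{theorem}

\noindent
The conjecture is now known to hold for all these alphabets (see Naslund and Sawin~\cite{NS17}). What remains of Theorem~\ref{thm:sunflower} is the quantitative reduction behind it.

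The second source is unconditional. It is a large collection of ordered partitions of a set into $k$ equal parts, such that taking the first part of one member, the second part of another, and so on, gives a partition only if all the chosen members coincide. For $k=3$ such collections are uniquely solvable puzzles~\cite{CKSU05}, and essentially optimal ones were constructed by Coppersmith and Winograd~\cite{CW90}. The extension to all $k$ is the main technical result of~\cite{HX14}. It also appears, in the language of entanglement transformations, in the work of Vrana and Christandl~\cite{VC15}; a small gap there was closed by Christandl, Vrana, and Zuiddam~\cite{CVZ19}. Versions over larger alphabets, which give better bounds for odd $p$, are due to Kleinberg, Sawin, and Speyer~\cite{KSS18} together with Pebody~\cite{Pebody18} for $k=3$, and to Lov\'asz and Sauermann~\cite{LS19} for all $k$.

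These proofs follow a common plan. They hash the parts by random affine maps, keep the partitions whose hash values land in a set of Behrend type, and discard survivors that share a part. For $k \geq 4$ the last step is the hard one, because the probability that two partitions both survive depends on the rank of a linear system attached to the pair. The pairs are therefore divided into classes, and every class is counted. This is done through a notion of $(t_1,\ldots,t_\ell)$-similarity in~\cite{HX14}, through entropy maximization in~\cite{CVZ19}, and through a new entropy inequality in~\cite{LS19}.

\subsection{Our Contribution}

We give a simpler proof of the unconditional lower bound of Haviv and Xie. Below, $H$ denotes the binary entropy function.

\begin{theorem}[{\cite[Theorem~1.7]{HX14}}]\label{thm:main}
Let $k \geq 3$, let $p$ be a prime, and put
$$g(k) = \frac{k-1-H(1/k)/\log_2 p}{1-H(1/k)/\log_2 p}.$$
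Then the canonical tester for $k$-cycles over $\Fset_p$ needs $\Omega(1/\eps^{g(k)-o(1)})$ queries for distance $\eps$.
\end{theorem}

We construct the required collection of partitions from scratch (Theorem~\ref{thm:partitions}), and depart from the above plan in two places.

The main change is that pairs of partitions are never classified. Write partitions as words $u,v \in [k]^N$, and give every {\em coordinate} a random weight from a finite abelian group. We observe that corresponding parts of $u$ and $v$ have equal weights with exactly the probability that $u$ and $v$ become the same word when every {\em symbol} is replaced by a random group element (Claim~\ref{claim:dual}). The second experiment has only $k$ random variables. Once they are fixed, the words $u$ that become equal to $v$ can be counted one coordinate at a time. This replaces Definition~4.6 and Claims~4.7 and~4.8 of~\cite{HX14}, which make up most of the proof there.

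The other change is that no partitions are sampled. We show that almost {\em all} partitions are determined by their weights together with any one of their parts. We then label these partitions and take the most popular label. Hence the proof needs no random shifts, no conditioning on survival, no prime modulus, and no auxiliary solution-free set of integers.

The remaining ideas are inherited. Using a random linear hash to separate partitions is due to Coppersmith and Winograd~\cite{CW90}, and the size of our group and the averaging equation in Claim~\ref{claim:label} are essentially those of~\cite{HX14}. The label uses Behrend's sphere argument~\cite{Behrend46}, in the familiar form of a coloring by a small cube and a norm (see, e.g.,~\cite[Section~4.3]{JX23}). Green and Wolf~\cite{GW10} applied the sphere argument after a random map to a torus. Claim~\ref{claim:dual} is an instance of the orthogonality of characters, a standard tool in the study of random number partitioning (see, e.g.,~\cite{BCP01}). Our contribution is to notice that it removes the rank analysis.

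For completeness we also prove Theorem~\ref{thm:sunflower}, through its quantitative form for all $k$. There we use the construction of~\cite{HX14} and only shorten its presentation.

\subsection{Outline}

Section~\ref{sec:PMF} recalls how perfect-matching-free families yield hard inputs for the tester. Section~\ref{sec:sunflower} obtains such families from sunflower-free collections and proves Theorem~\ref{thm:sunflower}. Section~\ref{sec:main}, which does not depend on Section~\ref{sec:sunflower}, contains the new argument and proves Theorem~\ref{thm:main}.

\section{Perfect-Matching-Free Families and the Canonical Tester}\label{sec:PMF}

From now on $k \geq 3$ and the prime $p$ are fixed, and implied constants may depend on them. The following definition and lemma are from~\cite{BX10,HX14}, with minor changes.

\begin{definition}
An $(n,m)$ {\em local perfect-matching-free family (local PMF)} consists of $m$ tuples $(x_i^{(1)},\ldots,x_i^{(k)})$, $i \in [m]$, of vectors in $\Fset_p^n$, such that
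$$x_{i_1}^{(1)}+\cdots+x_{i_k}^{(k)} = 0 \quad \Longleftrightarrow \quad i_1=\cdots=i_k.$$
For $n,m \geq 1$, its {\em rate} is $(\log_p m)/n$.
\end{definition}

\begin{lemma}\label{lemma:tester}
If there is a local PMF of rate $\gamma$, then $\gamma<1$, and the canonical tester needs $\Omega(1/\eps^{\alpha(\gamma)})$ queries for distance $\eps$, where
$$\alpha(\gamma) = \frac{k-1-\gamma}{1-\gamma} = 1+\frac{k-2}{1-\gamma}.$$
The implied constant may depend on the PMF.
\end{lemma}

\begin{proof}
Consider an $(n,m)$ local PMF, and let $f_j$ be the indicator function of $\{x_i^{(j)}\}_{i \in [m]}$. For each $j$ these $m$ vectors are distinct, since a repetition would give a zero sum with unequal indices. Thus $f_1,\ldots,f_k$ have exactly $m$ cycles, and changing one value destroys at most one of them. So the functions are $\delta$-far from $k$-cycle-freeness for $\delta = m/p^n$. We have $\delta<1$, that is, $\gamma<1$, as otherwise all the $p^{(k-1)n}>m$ tuples with zero sum would be cycles. A round of the tester rejects with probability $m/p^{(k-1)n} = \delta^{\alpha(\gamma)}$.

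Given $0<\eps \leq \delta$, choose $r \geq 1$ with $\delta^{r+1}<\eps \leq \delta^r$. Concatenating $r$ tuples in all possible ways gives an $(rn,m^r)$ local PMF of the same rate. Its functions are $\eps$-far from $k$-cycle-freeness, and a round rejects them with probability $\delta^{r\alpha(\gamma)} < (\eps/\delta)^{\alpha(\gamma)}$. By the union bound, at least $\frac{2}{3}(\delta/\eps)^{\alpha(\gamma)}$ rounds are needed.
\end{proof}

\begin{remark}
The hard inputs extend to all larger dimensions. Adding $s$ dummy variables multiplies the number of cycles by $p^{(k-1)s}$, and changing one value then destroys at most $p^{(k-2)s}$ of them. Both the bound on the distance and the rejection probability are preserved.
\end{remark}

\section{From Sunflower-Free Collections to Local PMFs}\label{sec:sunflower}

The following is a finite form of~\cite[Theorem~3.3]{HX14}.

\begin{theorem}\label{thm:reduction}
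Let $q=p^{k-1}$ and $\calF \subseteq \Z_q^n$. Suppose that any $k$ members of $\calF$ that are not all equal show exactly two symbols in some coordinate. Then there is an $((k-1)n,|\calF|)$ local PMF.
\end{theorem}

\begin{proof}
Identify the alphabet with the field $\Fset_q$. Take a basis $\lambda_1,\ldots,\lambda_{k-1}$ of $\Fset_q$ over $\Fset_p$, and put $\lambda_k=-(\lambda_1+\cdots+\lambda_{k-1})$. The $\lambda_j$ sum to zero, and no non-empty proper subset of them does. To $v \in \calF$ assign the tuple $(\lambda_1 v,\ldots,\lambda_k v)$ of vectors in $\Fset_q^n \cong \Fset_p^{(k-1)n}$, whose sum is zero. If $v_1,\ldots,v_k \in \calF$ are not all equal, consider a coordinate in which they show exactly two symbols $a$ and $b$, and let $T$ be the set of indices $j$ for which $v_j$ shows $a$. In this coordinate, $\sum_j \lambda_j v_j$ equals $(a-b)\sum_{j \in T}\lambda_j \neq 0$.
\end{proof}

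For $k=3$, every collection with no $3$-sunflower satisfies the hypothesis. If the Weak Sunflower Conjecture over $\Z_{p^2}$ fails, we thus get, for every $\eta>0$, a local PMF of rate at least $1-\eta$. Lemma~\ref{lemma:tester} then gives a lower bound of $\Omega(1/\eps^{1+1/\eta})$, and Theorem~\ref{thm:sunflower} follows.

\section{The Lower Bound for $k$-Cycle-Freeness}\label{sec:main}

As in~\cite{HX14}, we view a vector $v \in [k]^N$ as an ordered partition of $[N]$ into the {\em parts} $v|_j=\{i \in [N] \mid v_i=j\}$, and call it {\em balanced} if all its parts have the same size. We prove Theorem~4.1 of~\cite{HX14} with an explicit error term, of the same order as that of~\cite{LS19}.

\begin{theorem}\label{thm:partitions}
Let $n$ be sufficiently large, and put $N=nk$. There is a collection $\calF \subseteq [k]^N$ of at least $2^{H(1/k)N-O(\sqrt{N})}$ balanced vectors such that for all $v_1,\ldots,v_k \in \calF$,
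\begin{equation}\label{eq:property}
v_1|_1,\ldots,v_k|_k \mbox{ partition } [N] \quad \Longleftrightarrow \quad v_1=\cdots=v_k.
\end{equation}
\end{theorem}

\begin{proof}
Define
$$\Delta=(k-1)^{\frac{(k-1)n}{k-2}}, \qquad d=\lceil \sqrt{n}\,\rceil, \qquad L=\lceil (n\Delta)^{1/d} \rceil, \qquad G=(\Z/L\Z)^d.$$
Then $n\Delta \leq |G| \leq 2^d n\Delta$ and $L=2^{O(\sqrt{n})}$. The value of $\Delta$ is chosen so that
\begin{equation}\label{eq:convex}
t^{tn} \leq \Delta^{t-1} \qquad \mbox{for all } 1 \leq t \leq k-1.
\end{equation}
Indeed, equality holds at both endpoints, and $t\log t$ is convex.

Given {\em weights} $w_1,\ldots,w_N \in G$, write $w(I)=\sum_{i \in I}w_i$ for $I \subseteq [N]$. Two vectors $u,v \in [k]^N$ {\em collide} if $w(u|_j)=w(v|_j)$ for all $j \in [k]$. A vector $v$ is {\em isolated} if no other vector $u \in [k]^N$ collides with $v$ and satisfies $u|_j=v|_j$ for some $j$.

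Let $y(v) \in \{0,\ldots,L-1\}^d$ be the integer vector that represents $w(v|_1)$. The {\em label} of $v$ consists of
\begin{enumerate}
\item the differences $w(v|_j)-w(v|_1) \in G$ for $2 \leq j \leq k-1$,
\item the vector $\lfloor k \cdot y(v)/L \rfloor \in \{0,\ldots,k-1\}^d$, rounded coordinatewise, and
\item the squared Euclidean norm $\|y(v)\|^2$.
\end{enumerate}
The number of possible labels is at most
\begin{equation}\label{eq:labels}
|G|^{k-2} \cdot k^d \cdot dL^2 \leq (k-1)^{(k-1)n} \cdot 2^{O(\sqrt{n})}.
\end{equation}
Our collection will consist of isolated balanced vectors with a common label. We first check that this works for any weights.

\begin{claim}\label{claim:label}
Every collection $\calF$ of isolated vectors with a common label satisfies~\eqref{eq:property}.
\end{claim}

\begin{proof}
The implication from right to left is trivial. Suppose that $v_1|_1,\ldots,v_k|_k$ partition $[N]$. Put $y_j=y(v_j)$, and let $c_j$, for $j<k$, be the common value of $w(v|_j)-w(v|_1)$ on $\calF$. The complement of $v_k|_k$ is partitioned both by the sets $v_j|_j$ and by the sets $v_k|_j$, where $j<k$. Computing its weight in these two ways gives
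$$\sum_{j<k}(y_j+c_j) \equiv \sum_{j<k}(y_k+c_j) \pmod{L}.$$
By the second item of the label, every entry of $y_j-y_k$ has absolute value less than $L/k$. Hence $\sum_{j<k}(y_j-y_k)=0$ holds over the integers. Since the $y_j$ have equal norms,
$$\sum_{j<k}\|y_j-y_k\|^2 = -2\sum_{j<k}\langle y_j-y_k,y_k \rangle = 0,$$
and so $y_1=\cdots=y_k$. Therefore $v_1,\ldots,v_k$ agree on the weight of the $j$th part for every $j<k$, and also for $j=k$, because the total weight is $w([N])$. It follows that the vector $u$ with parts $v_1|_1,\ldots,v_k|_k$ collides with every $v_j$. It also shares a part with $v_j$, which is isolated. Thus $v_j=u$ for all $j$.
\end{proof}

Now choose the weights $w_1,\ldots,w_N$ uniformly and independently from $G$. The next claim moves the randomness from the $N$ coordinates to the $k$ symbols.

\begin{claim}\label{claim:dual}
Let $\xi_1,\ldots,\xi_k$ be uniform and independent elements of $G$. For all $u,v \in [k]^N$,
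$$\Pr_w\,[\,u \mbox{ and } v \mbox{ collide}\,] = \Pr_\xi\,[\,\xi_{u_i}=\xi_{v_i} \mbox{ for all } i \in [N]\,].$$
\end{claim}

\begin{proof}
Let $\omega$ be a primitive complex $L$th root of unity. For $a \in G$, the average of $\omega^{\langle a,x \rangle}$ over $x \in G$ is $1$ if $a=0$ and is $0$ otherwise. With $w$ and $\xi$ independent, consider
$$S=\sum_{j=1}^{k}\langle w(u|_j)-w(v|_j),\,\xi_j \rangle = \sum_{i=1}^{N}\langle w_i,\,\xi_{u_i}-\xi_{v_i} \rangle \in \Z/L\Z.$$
Averaging first over $\xi$ shows that $\Ex[\omega^S]$ is the probability on the left. Averaging first over $w$ shows that it is the probability on the right.
\end{proof}

\begin{claim}\label{claim:isolated}
Every balanced vector $v$ is isolated with probability $1-O(1/n)$.
\end{claim}

\begin{proof}
Let $X$ be the number of vectors $u \in [k]^N$, including $v$ itself, that collide with $v$ and satisfy $u|_k=v|_k$. By Claim~\ref{claim:dual} we have $\Ex_w[X]=\Ex_\xi[Y]$, where $Y$ is the number of vectors $u$ with $u|_k=v|_k$ and $\xi_{u_i}=\xi_{v_i}$ for all $i$.

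Fix $\xi$, and let $t_1,\ldots,t_r$ be the multiplicities of the distinct values among $\xi_1,\ldots,\xi_{k-1}$. A value of multiplicity $t$ equals $\xi_{v_i}$ for exactly $tn$ coordinates $i \notin v|_k$, and in each of them there are $t$ choices for $u_i$. So by~\eqref{eq:convex},
$$Y=\prod_{s=1}^{r}t_s^{\,t_s n} \leq \prod_{s=1}^{r}\Delta^{t_s-1} = \Delta^{R},$$
where $R=k-1-r$ is the number of terms of $\xi_1,\ldots,\xi_{k-1}$ that repeat an earlier term. Whatever the earlier terms are, the next one is a repetition with probability at most $k/|G|$. Revealing the terms one at a time, we get
$$\Ex_w[X] \leq \Ex_\xi[\Delta^R] \leq \Big(1+\frac{k\Delta}{|G|}\Big)^{k-1} \leq \Big(1+\frac{k}{n}\Big)^{k-1} = 1+O(1/n).$$
Since always $X \geq 1$, it follows that $\Pr[X \geq 2] \leq \Ex[X]-1=O(1/n)$. By symmetry, the same holds with any other part in place of the $k$th, and a union bound over the $k$ parts proves the claim.
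\end{proof}

There are at least $k^N/(N+1)^k$ balanced vectors, because their number is the largest of the at most $(N+1)^k$ multinomial coefficients that sum to $k^N$. By Claim~\ref{claim:isolated}, for some choice of the weights at least half of them are isolated. Among these, let $\calF$ consist of the vectors with the most popular label. It satisfies~\eqref{eq:property} by Claim~\ref{claim:label}, and~\eqref{eq:labels} gives
$$|\calF| \geq \frac{k^{kn}}{(k-1)^{(k-1)n}} \cdot 2^{-O(\sqrt{n})} = 2^{H(1/k)N-O(\sqrt{N})},$$
since $k \cdot H(1/k)=k\log_2 k-(k-1)\log_2(k-1)$.
\end{proof}

We pass from partitions to vectors over $\Fset_p$ as in~\cite{FK14,HX14}.

\begin{corollary}\label{cor:rate}
For every $\gamma<H(1/k)/\log_2 p$ there is a local PMF of rate at least $\gamma$.
\end{corollary}

\begin{proof}
Write ${\bf 1}_I \in \Fset_p^N$ for the indicator vector of a set $I$. To each member $v$ of the collection $\calF$ of Theorem~\ref{thm:partitions}, assign the tuple
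$$\big({\bf 1}_{v|_1},\ldots,{\bf 1}_{v|_{k-1}},\,{\bf 1}_{v|_k}-{\bf 1}_{[N]}\big),$$
whose sum is zero. Suppose that taking the $j$th vector from the tuple of $v_j$, for each $j \in [k]$, gives a zero sum. Then the sets $v_1|_1,\ldots,v_k|_k$ cover $[N]$. Their sizes add up to $N$, so they partition it, and $v_1=\cdots=v_k$ by~\eqref{eq:property}. We have obtained an $(N,|\calF|)$ local PMF, whose rate exceeds $\gamma$ when $N$ is large.
\end{proof}

\noindent
The function $\alpha$ of Lemma~\ref{lemma:tester} is increasing and continuous on $[0,1)$, and its value at $H(1/k)/\log_2 p<1$ is $g(k)$. Hence Corollary~\ref{cor:rate} and Lemma~\ref{lemma:tester} give a lower bound of $\Omega(1/\eps^{g(k)-\eta})$ for every $\eta>0$, which is Theorem~\ref{thm:main}.

\end{document}
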